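\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\pen}{\mathrm{pen}}

\title{Fully Compressed Congruence Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully compressed congruence closure problem we are given equations between ground terms and must decide whether a further equation follows from them. All terms are represented by a straight-line tree grammar, so they may have exponential depth and exponentially many distinct subterms. Schmidt-Schau{\ss}, Sabel, and Anis (2011) gave a polynomial-time algorithm for the case where only the query is compressed in this way and the given equations are stored as a directed acyclic graph.

We solve the general problem in deterministic polynomial time. In polynomial time we can also turn the equations into an equivalent reduced rewrite system, and compute normal forms under any compressed convergent ground rewrite system. The analysis extends the gap potential of mergeable dictionaries from sets of integers to graphs.
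\end{abstract}

\section{Introduction}

The input to the \emph{fully compressed congruence closure} problem is a set of equations between terms built from function symbols of given arities. The terms are described by a \emph{straight-line tree grammar}. It has nonterminals $A,B,C,\ldots$, called \emph{names}, that derive terms, and nonterminals $X,Y,Z,\ldots$ that derive \emph{contexts}, i.e., terms with exactly one hole $\circ$. The grammar is acyclic and each nonterminal has one rule, of one of four kinds:
\begin{itemize}
\item $A\to f(A_1,\ldots,A_r)$ with $r\ge 0$: a \emph{flat} rule.
\item $A\to X[C]$: put the term $C$ into the hole of $X$.
\item $X\to f(A_1,\ldots,A_{i-1},\circ,A_{i+1},\ldots,A_r)$: a \emph{basic} context.
\item $X\to Y[Z]$: put the context $Z$ into the hole of $Y$.
\end{itemize}
The equations form a set $E$ of pairs of names. Let $\equiv$ be the least equivalence relation on terms that contains $E$ and satisfies $f(s_1,\ldots,s_r)\equiv f(s'_1,\ldots,s'_r)$ whenever $s_j\equiv s'_j$ for all $j$. The task is to decide, for given names $A$ and $B$, whether $A\equiv B$.

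Congruence closure is the basic decision procedure for equality with uninterpreted functions, and it is used in SMT solvers, program verification, and compilers. The grammar models function definitions that are too large to expand. Nonrecursive definitions with several parameters, each used once, can be brought into the above form in polynomial time~\cite{LMS12}.

For uncompressed terms the problem is P-complete~\cite{Koz77}, and the classical algorithms of Nelson and Oppen~\cite{NO80} and Downey, Sethi, and Tarjan~\cite{DST80} also handle terms stored as a directed acyclic graph (DAG). An equivalent reduced rewrite system can be found in polynomial time as well~\cite{GNPRS93,Sny93}. These algorithms visit every distinct subterm, and so take exponential time on a grammar. Even the equations $f^a(c)=c$ and $f^b(c)=c$ have a grammar of size $O(\lg a+\lg b)$, and closing them amounts to computing $\gcd(a,b)$.

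Without equations, compressed terms can be compared~\cite{Pla94,BLM08} and unified~\cite{GGS11} in polynomial time. Equations were taken up by Schmidt-Schau{\ss}, Sabel, and Anis~\cite{SSA11}. They gave a polynomial-time algorithm for compressed queries when the equations are stored as a DAG. For rewrite systems that are themselves given by a grammar, they showed that computing normal forms is NP-hard in general and is possible in polynomial space for reduced systems. Their work leaves open whether the fully compressed problem is tractable. We know of no earlier subexponential algorithm for it, even when no symbol has more than one argument.

Two later lines of work on strings are close to ours. Je\.z~\cite{Jez} showed that a compressed string can be run through a deterministic automaton with compressed labels in polynomial time. In our setting the main difficulty is to construct such an automaton. For the related Stallings folding of subgroups of free groups~\cite{Sta83}, Lohrey~\cite{Loh21} obtained polynomial time when the generators are products of powers of explicit words. Linton~\cite{Lin} did so for grammar-compressed generators when their number is fixed.

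\subsection{Our Results}

Our main theorem removes the restriction on the equations.

\begin{theorem}\label{thm:main}
Fully compressed congruence closure can be solved in deterministic polynomial time. The function symbols, their arities, and the number of equations are all part of the input.
\end{theorem}

The problem is therefore P-complete, as it is without compression. It also follows that satisfiability of Boolean combinations of equations between compressed terms is in NP: guess which equations are true, and check that they imply none of the others.

A \emph{ground rewrite system} is a finite set of rules $s\to s'$, each allowing a subterm $s$ to be replaced by $s'$. It is \emph{convergent} if it is terminating and confluent. Each class of the congruence generated by the rules then contains exactly one irreducible term, the \emph{normal form} of the terms in the class. The system is \emph{reduced} if every right-hand side is irreducible and no left-hand side can be rewritten by another rule.

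\begin{theorem}\label{thm:rewrite}
The following can be done in deterministic polynomial time, with all input and output terms given by straight-line tree grammars.
\begin{enumerate}
\item[(i)] Given $E$, compute a reduced convergent ground rewrite system that generates $\equiv$.
\item[(ii)] Given a convergent ground rewrite system and a term, compute the normal form of the term.
\end{enumerate}
\end{theorem}

Reduced ground systems are convergent~\cite{Sny93}, so part (ii) improves the polynomial-space bound of~\cite{SSA11} to polynomial time. We have not tried to optimize the degrees of the polynomials.

Our algorithm resembles the biased segment merge of Bille, Ettienne, and G{\o}rtz~\cite{BEG19}. It moves whole segments at a time, combines the lightest pieces first, and charges the work to the sum of the logarithms of the gaps, a potential due to Farach and Thorup~\cite{FT98}. We use the idea of segments to merge paths in a graph. The main new step is a form of the gap potential that is defined for all graphs and that no merging step can increase.

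\subsection{Outline}

Section~\ref{sec:gaps} recalls the gap potential and rewrites it in the form that we generalize. Section~\ref{sec:strings} collects known facts about compressed strings, and Section~\ref{sec:ds} describes how we store graphs. Section~\ref{sec:fold} presents and analyzes the central algorithm, which makes a compressed graph deterministic. We derive Theorem~\ref{thm:main} from it in Section~\ref{sec:terms} and Theorem~\ref{thm:rewrite} in Section~\ref{sec:rewrite}.

\section{Segment Merge and Gaps}\label{sec:gaps}

This section is a warm-up, and the later proofs do not depend on it.

Segment merge unites two sets of integers from $\{1,\ldots,U\}$ by cutting them into maximal pieces that do not interleave and joining the pieces in order. Its potential is, up to a constant factor, $\sum_g\lg g$, where $g$ ranges over the gaps between consecutive elements. Placing a segment inside a gap leaves a gap of at most half the size on one side, and this pays for the segment~\cite{FT98}. With search trees biased by the gaps, the same potential pays for all the work on the trees~\cite{IO10,BEG19}.

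A set can be drawn as a directed path of arcs labeled $a$, with a loop labeled $b$ at each element. Suppose that we glue the start of one such path to a point of another, and then keep identifying arcs with the same tail and the same label. The result is a shift followed by a merge. Congruence closure performs the same identifications on an arbitrary graph. There a merge may wind around cycles and split into several merges. Each of them may stop in the middle of a gap and create new gaps, which increases $\sum_g\lg g$.

We therefore split the potential into scales. For $1\le g\le U$,
\[
\sum_{t=1,2,4,\ldots,\ t\le 2U}\min(1,\,g/t)=\lg g+O(1).
\]
This is closely related to counting the nodes on each level of a binary trie, as in the dictionary of Karczmarz~\cite{Kar16}. At scale $t$ we may either keep a gap and pay $1/t$ for each of its arcs, or drop it and pay $1$ for the extra component that this creates. The potential at scale $t$ is thus the price of a cheapest subgraph, and this description makes sense in every graph.

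\section{Compressed Strings}\label{sec:strings}

A \emph{straight-line program} (SLP) of size $n$ is an acyclic grammar with $n$ nonterminals, each with one rule $X\to YZ$ or $X\to a$. We identify a nonterminal with its string, which has length at most $2^n$. A \emph{fragment} is a substring $X[i..j]$, stored as the triple $(X,i,j)$. By walking down the derivation tree we can write a fragment as a concatenation of at most $2n$ nonterminals.

\begin{lemma}[Plandowski~\cite{Pla94}, G\k{a}sieniec et al.~\cite{GKPR96}, Lifshits~\cite{Lif07}]\label{lem:ops}
Each of the following takes time polynomial in $n$: computing the longest common prefix of two fragments, computing the shortest period of a fragment, and finding an occurrence of one fragment in another or reporting that there is none.
\end{lemma}

We call these \emph{string operations}. A nonempty string is \emph{primitive} if it is not a power of a shorter string. It is \emph{unbordered} if no nonempty proper prefix of it is also a suffix.

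\begin{lemma}[see Lothaire~\cite{Lot}]\label{lem:words}
\begin{enumerate}
\item[(a)] A string of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.
\item[(b)] A primitive string $\pi$ occurs in a power of $\pi$ only at offsets divisible by $|\pi|$.
\item[(c)] Every primitive string has an unbordered rotation.
\end{enumerate}
\end{lemma}

\section{Data Structure}\label{sec:ds}

A \emph{graph} consists of \emph{points} and directed \emph{arcs}, each labeled by one letter. Loops and parallel arcs are allowed. Walks follow the directions of the arcs. Degrees, cycles, and components ignore directions, and a loop adds two to the degree. We write $|G|$ for the number of arcs of $G$.

A \emph{fold} takes two distinct arcs with the same tail and the same letter, identifies them, and identifies their heads. A graph is \emph{deterministic} if it admits no fold. In a deterministic graph a string labels at most one walk from any given point.

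We store only some of the points, called \emph{vertices}. Every other point is an \emph{inner point} and has exactly one incoming and one outgoing arc. The arcs are grouped into \emph{edges}, which are directed paths from a vertex to a vertex through inner points. The label of an edge is stored as a nonempty fragment of a fixed SLP. An inner point is addressed by its edge and its offset.

The input graph has $k$ edges and $N\le k2^n$ arcs. In a graph obtained from it by folds, the images of the input vertices are called \emph{terminals}, and we always keep them as vertices. The representation is \emph{tidy} if no other vertex has both in-degree one and out-degree one.

\begin{lemma}\label{lem:tidy}
A graph obtained from the input by folds has a tidy representation with at most $3k$ edges. Each of its labels is a substring of an input label.
\end{lemma}

\begin{proof}
Take as vertices the terminals and the points whose in-degree or out-degree differs from one. Every arc lies on the image of an input edge, which is a walk between terminals. Hence every arc lies on an edge, and that walk traverses the edge from end to end. This proves the claim about labels. It also shows that each nonterminal point has an incoming and an outgoing arc, so each nonterminal vertex has degree at least three.

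Let there be $m$ edges and $u$ nonterminal vertices, so that $3u\le 2m$. The number of edges minus the number of vertices equals the number of arcs minus the number of points. A fold removes one arc and at most one point, so this difference never grows. Neither does the number of terminals. Thus $m-u\le k$, and $m\le 3k$ follows.
\end{proof}

To tidy a representation we concatenate the labels around the superfluous vertices. We describe each concatenation by temporary nonterminals, locate it in an input label using Lemma~\ref{lem:ops}, and store it as that fragment. This takes polynomial time, and the SLP does not grow.

\section{Folding Shortest First}\label{sec:fold}

This section proves the following result.

\begin{theorem}\label{thm:fold}
Given a graph whose edges are labeled by fragments of an SLP, we can compute in polynomial time a tidy deterministic graph obtained from it by folds, together with the image of every input vertex.
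\end{theorem}

The algorithm works in rounds. A round builds a deterministic subgraph $D$ of the current graph by inserting the edges one at a time. Edges that have not yet been inserted stay attached to their end vertices and are otherwise left alone.

\paragraph{Procedure \textsc{Insert}$(e)$.}
Let $e$ go from $u$ to $v$ with label $w$, where $u$ and $v$ have been added to $D$.
\begin{enumerate}
\item Find the longest prefix of $w$ that labels a walk from $u$ in $D$. We call it the \emph{segment} of $e$. Let $p$ be the end of the walk, and make $p$ a vertex.
\item If the segment is a proper prefix of $w$, replace $e$ by an edge from $p$ to $v$ labeled with the rest of $w$, and add this edge to $D$.
\item Otherwise delete $e$ and identify $v$ with $p$. We say that $e$ is \emph{absorbed}.
\end{enumerate}
This is a sequence of folds, one for each letter of the segment. Step 2 keeps $D$ deterministic because the segment is maximal. Step 3 may not.

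The order of the insertions is chosen as follows. The \emph{core} of a graph is its largest subgraph in which all degrees are at least two. It may be empty, and it is obtained by repeatedly deleting a vertex of degree at most one together with its edge, if any. Suppose that the core of a subgraph $H$ is exactly what has been processed so far. To \emph{grow to $H$} is to go through these deletions in reverse order, each time adding the vertex to $D$ and inserting its edge, if any.

\paragraph{Algorithm \textsc{Fold}.}
Repeat the following round.
\begin{enumerate}
\item Tidy the current graph and call it $\Gamma$. Sort its edges so that $|e_1|\le\cdots\le|e_m|$. For $0\le i\le m$ let $K_i$ be the core of the subgraph of $\Gamma$ formed by $e_1,\ldots,e_i$. Let $D$ be empty.
\item For $i=1,\ldots,m$, if $K_i\ne K_{i-1}$, grow to $K_i-e_i$ and then insert $e_i$. If $e_i$ is absorbed, \emph{interrupt} the round and start the next one.
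\item Grow to $\Gamma$, tidy $D$, and return it.
\end{enumerate}
Here $K_i-e_i$ retains the end vertices of $e_i$. The folds of an interrupted round are not undone.

\paragraph{Correctness.}
If $K_i\ne K_{i-1}$ then $K_i$ contains $e_i$. The graph $K_i-e_i$ contains $K_{i-1}$ and uses only edges among $e_1,\ldots,e_{i-1}$, so its core is $K_{i-1}$. The core of $\Gamma$ is $K_m$. Hence the growing steps are well defined.

An edge inserted while growing has one end that has just been added to $D$. This end has not been identified with any other point during the round, so it is isolated in $D$. If it is the tail, the segment is empty. If it is the head and the edge is absorbed, then $p$ is identified with an isolated vertex of $D$. In both cases $D$ stays deterministic. Thus $D$ is deterministic until the round is interrupted. If the round is not interrupted, $D$ ends up being the whole current graph.

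It remains to find segments efficiently and to bound the number of rounds.

\subsection{Finding Segments}\label{sec:read}

A segment may pass vertices of $D$ exponentially many times. The algorithm of Je\.z~\cite{Jez} decides whether a compressed string leads from one vertex to another. We need the exact point where the walk stops, which may be an inner point, so we give a direct procedure. It uses the familiar fact that many overlaps between two strings force a short period~\cite{GKPR96}.

Suppose that we are at a point $p$ and want to read a nonempty fragment $W$. If $p$ is an inner point, its \emph{lead} is the label of the part of its edge after $p$. If $p$ is a vertex, its lead is the label of the edge that leaves $p$ with the first letter of $W$. If there is no such edge, the segment ends at $p$.

The \emph{direct test} compares $W$ with the lead. It has three outcomes.
\begin{itemize}
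\item There is a mismatch. The segment ends there.
\item $W$ is a prefix of the lead. We obtain the end of its walk immediately.
\item The lead is a proper prefix of $W$. We say that $W$ \emph{overruns} at $p$.
\end{itemize}
A single letter never overruns. We count the letters read so far, and as soon as the end of the segment is found, all pending calls stop.

\paragraph{Procedure \textsc{Jump}$_X(W,p)$.}
Here $W$ is a fragment of the nonterminal $X$. If $W$ is empty, return $p$. Run the direct test. If $W$ overruns, look up $(X,W,p)$ in a table. If it is missing, \emph{expand} it: write $W$ as a concatenation of at most $2n$ nonterminals shorter than $X$, call \textsc{Read} on them in turn, and store the point reached. For $W=X$ we use the rule of $X$.

\paragraph{Procedure \textsc{Read}$(X,p)$.}
\begin{enumerate}
\item Run the direct test, and finish unless $X$ overruns. Let $\ell$ be the length of the lead and $q$ its shortest period.
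\item If $\ell<3q$, return $\textsc{Jump}_X(X,p)$.
\item Let $\pi=X[1..q]$ and write $X=\pi^sZ$ with $s$ maximal. Advance $p$ by three copies of $\pi$ along the lead, and set $d=s-3$.
\item While $d>0$:
 \begin{enumerate}
 \item Find the largest $j\le d$ such that $\pi^j$ is a prefix of the lead at $p$. Advance $p$ by $\pi^j$ and subtract $j$ from $d$.
 \item The first time that $p$ is a point from which this loop has jumped before, say with counter $d'$, replace $d$ by $d\bmod(d'-d)$.
 \item If $d>0$, set $p=\textsc{Jump}_X(\pi,p)$ and subtract one from $d$.
 \end{enumerate}
\item Return $\textsc{Jump}_X(Z,p)$.
\end{enumerate}
Step 4(b) is valid because $\pi^{d'-d}$ labels a walk from $p$ to itself. The numbers $s$ and $j$ are found by longest common prefix queries, since $\pi^d$ is a fragment of $X$. To find the segment of an edge, we start with an empty table, write its label as at most $2n$ nonterminals, and call \textsc{Read} on them in turn.

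\subsection{Folding Complexity}

We bound the cost of one segment, then of one round, and finally the number of rounds.

\subsubsection{Cost of finding a segment}

In this subsection $m$ is the number of edges of $D$. Fix a primitive string $\pi$ of length $q$. An inner point is \emph{far} if its distances along its edge to both ends are at least $q$. All other points are \emph{near}.

\begin{lemma}\label{lem:near}
At most $5m$ near points are ends of walks labeled $\pi^3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:words}(c) we can write $\pi=\pi_1\pi_2$ with $\lambda=\pi_2\pi_1$ unbordered. Then $\pi^3=\pi_1\lambda\lambda\pi_2$. Take a walk with this label that ends at a near point $p$, and let $x$ be its point between the two copies of $\lambda$. By determinism $x$ determines $p$, so we count the possible $x$.

The walk from $x$ to $p$ has length between $q$ and $2q$. If $x$ were an inner point at distance at least $3q$ from the head of its edge, then $p$ would be far. So $x$ is one of at most $2m$ non-isolated vertices, or an inner point at distance less than $3q$ from the head of its edge.

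Suppose that two such inner points lie on one edge at distance less than $q$. A walk labeled $\lambda$ starts at the first and a walk labeled $\lambda$ ends at the second. The label between them is then both a prefix and a suffix of $\lambda$, which is impossible. Hence each edge contains at most three of them.
\end{proof}

We now fix a nonterminal $X$ and count the triples $(X,W,p)$ that can be expanded.

\paragraph{Step 2.}
The point $p$ is determined by the edge that carries its lead and by $\ell$. Suppose that $\ell<\ell'$ both occur for one edge. Both leads are prefixes of $X$ and suffixes of the label of the edge, so the longer one has period $\ell'-\ell$. The test in step 2 gives $\ell'-\ell>\ell'/3$, that is, $\ell'>3\ell/2$. Each edge therefore contributes $O(n)$ points, and there are $O(mn)$ triples.

\paragraph{Step 3.}
The string $\pi$ is primitive because $q$ is the shortest period of the lead. Suppose that $q<q'$ both occur. Then $X[1..3q]$ has periods $q$ and $q'$. If $q'\le 2q$, Lemma~\ref{lem:words}(a) shows that $X[1..q']$ is not primitive. Hence $q'>2q$, and only $O(n)$ values of $q$ occur. Fix one of them. It determines $\pi$, $s$, and $Z$.

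\paragraph{Step 4.}
Every jump starts at the end of a walk labeled $\pi^3$. If it starts at a far point, then by step 4(a) the lead there does not begin with $\pi$, and the direct test ends the segment. By Lemma~\ref{lem:near} all other jumps start at one of $5m$ points. So there are at most $5m$ triples.

This also bounds the loop. It finishes or meets a repeated point within $O(m)$ iterations. After the reduction in step 4(b) it retraces only a part of the iterations already made.

\paragraph{Step 5.}
At most $5m$ of the starting points are near. Consider a far starting point $p$ at which $Z$ overruns. The lead from step 1 is a prefix of $X$ with period $q$, so $sq>\ell-q$. As $p$ is far, the walk labeled $\pi^s$ must have gone past the end of that lead, and so it has entered the edge of $p$ through the tail. This gives two facts.
\begin{itemize}
\item The label of the edge up to $p$ is a suffix of $\pi^s$ of length at least $q$.
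\item The lead at $p$ does not begin with $\pi$, since it is a prefix of $Z$ and $s$ is maximal.
\end{itemize}
Suppose that two such points lie on one edge. By the first fact and Lemma~\ref{lem:words}(b), the label between them is a positive power of $\pi$. This contradicts the second fact at the earlier point. So there are at most $6m$ triples.

\medskip
Summing over $X$ and $q$ gives $O(mn^2)$ triples. Each is expanded at most once, because finished expansions are stored and an expansion in progress only reads nonterminals shorter than its $X$. An expansion makes at most $2n$ calls to \textsc{Read}, and each call uses $O(m)$ string operations outside its expansions. This gives the following bound.

\begin{lemma}\label{lem:read}
In a deterministic graph with $m$ edges, a segment and its end point can be found with $O(m^2n^3)$ string operations and polynomial additional time.
\end{lemma}

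\subsubsection{Cost of a round}

By Lemma~\ref{lem:tidy} a round starts with at most $3k$ edges. Each is inserted at most once, and an insertion splits at most one edge of $D$. Thus there are never more than $6k$ edges, and all labels remain fragments. By Lemma~\ref{lem:read} a round takes polynomial time.

\subsubsection{Number of rounds}

For a graph $G$ let $\nu(G)$ be its number of points and $c(G)$ its number of components. Let $\beta(G)=|G|-\nu(G)+c(G)$ be the dimension of its cycle space. This dimension does not decrease when points or arcs are added. Below, a subgraph is any set of points together with some of the arcs between them. It may be empty and need not consist of whole edges.

\paragraph{Potential function.}
The \emph{penalty} of a subgraph $G$ of $\Gamma$ charges two for each independent cycle that $G$ misses and one for each of its components:
\[
\pen_\Gamma(G)=2\bigl(\beta(\Gamma)-\beta(G)\bigr)+c(G).
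\]
The potential at scale $t$ and the total potential are
\[
\phi_t(\Gamma)=\min_{G\subseteq\Gamma}\Bigl(\frac{|G|}{t}+\pen_\Gamma(G)\Bigr),
\qquad
\Phi(\Gamma)=\sum_{t=1,2,4,\ldots,\ t\le 2N}\phi_t(\Gamma).
\]
For the path with loops in Section~\ref{sec:gaps}, dropping a gap adds one to the penalty, exactly as described there. The algorithm never computes $\Phi$.

The potential is nonnegative. Taking $G$ empty gives $\phi_t(\Gamma)\le 2\beta(\Gamma)$, and the input has $\beta\le k$. So the initial potential is at most $2k(\lg N+2)$.

\begin{lemma}\label{lem:mono}
Let $\Gamma'$ be obtained from $\Gamma$ by folds, and let $G'$ be the image of a subgraph $G$. Then $\pen_{\Gamma'}(G')\le\pen_\Gamma(G)$. In particular, $\phi_t(\Gamma')\le\phi_t(\Gamma)$ for every $t$.
\end{lemma}

\begin{proof}
It suffices to consider one fold. We have $|G'|\le|G|$ and $c(G')\le c(G)$, so we need only show that $\beta(\Gamma)-\beta(G)$ does not grow.

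If the two arcs have the same head, then $\beta(\Gamma)$ drops by one and $\beta(G)$ drops by at most one.

If their heads differ, the fold removes one arc and one point and keeps the number of components, so $\beta(\Gamma)$ is unchanged. The same holds for $G$ if it contains both arcs. Otherwise $G'$ is a copy of $G$, possibly with two points identified, and so $\beta(G')\ge\beta(G)$.
\end{proof}

The next lemma is the counterpart of the fact that a gap shorter than $t$ is always kept at scale $t$.

\begin{lemma}\label{lem:core}
Let $K$ be a subgraph of $\Gamma$ in which all degrees are at least two, and let $t>|K|$. Then every subgraph $G$ that attains $\phi_t(\Gamma)$ contains $K$.
\end{lemma}

\begin{proof}
Suppose not. Let $K$ have $a$ arcs and $b$ points outside $G$, and call them new. Every arc of $K$ at a new point is new, so each new point carries at least two ends of new arcs. Hence $a\ge b$ and $a\ge1$. Substituting $c=\beta-|\cdot|+\nu$ gives
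\[
\pen_\Gamma(G)-\pen_\Gamma(G\cup K)=\bigl(\beta(G\cup K)-\beta(G)\bigr)+(a-b).
\]
Both terms are nonnegative integers. If $a=b$, all ends of new arcs lie at new points. The new points and arcs then form a nonempty union of cycles disjoint from $G$, and the first term is positive. So adding $K$ lowers the penalty by at least one, while it raises $|G|/t$ by less than one. This contradicts the choice of $G$.
\end{proof}

\begin{lemma}\label{lem:drop}
An interrupted round lowers $\Phi$ by at least $1/(6k)$.
\end{lemma}

\begin{proof}
Let the round turn $\Gamma$ into $\Gamma'$ and end with the absorption of $e_i$. Since $e_i$ is a longest edge of $K_i$, Lemma~\ref{lem:tidy} gives $|K_i|\le 3k|e_i|$. Let $t$ be the power of two with $|K_i|<t\le 2|K_i|$, and note that $t\le 2N$. Let $G$ attain $\phi_t(\Gamma)$ and let $G'$ be its image.

By Lemma~\ref{lem:core}, $G$ contains $K_i$. When $e_i$ is inserted, $D$ is the image of $K_i-e_i$, and every arc of $e_i$ is folded onto an arc of $D$. Hence $|G'|\le|G|-|e_i|$. By Lemma~\ref{lem:mono},
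\[
\phi_t(\Gamma')\le\frac{|G'|}{t}+\pen_{\Gamma'}(G')\le\phi_t(\Gamma)-\frac{|e_i|}{t}\le\phi_t(\Gamma)-\frac1{6k}.
\]
By the same lemma, the potential does not grow at any other scale.
\end{proof}

There are therefore at most $12k^2(\lg N+2)+1$ rounds. Since $\lg N\le n+\lg k$ and each round takes polynomial time, Theorem~\ref{thm:fold} follows.

\section{From Graphs to Terms}\label{sec:terms}

A context is a string of basic contexts, read from the hole to the root. Two things prevent us from simply folding these strings. Different basic contexts become equal when their arguments turn out to be congruent, and one term can be reached through holes in different positions. We handle the first by iterating and the second by adding names.

\subsection{Building the Graph}

Call the names of the input \emph{original}. For every basic context $f(A_1,\ldots,\circ,\ldots,A_r)$ of the grammar and every original name $C$, add a new name with the flat rule $f(A_1,\ldots,C,\ldots,A_r)$. This is done once, so the grammar stays of polynomial size. Only original names occur on right-hand sides.

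Let $\sim$ be an equivalence relation on the names, and write $[A]$ for the class of $A$. A \emph{letter} is an expression $f([A_1],\ldots,\circ,\ldots,[A_r])$, and the classes in it are its \emph{side arguments}. A basic context $X$ gives a letter $w(X)$. For $X\to Y[Z]$ let $w(X)=w(Z)w(Y)$. This defines an SLP. The graph $\Gamma(\sim)$ has the classes as vertices and the following edges.
\begin{itemize}
\item For each flat rule $A\to f(A_1,\ldots,A_r)$ and each $i\le r$, an edge from $[A_i]$ to $[A]$. Its label is the single letter $f([A_1],\ldots,\circ,\ldots,[A_r])$ with the hole in position $i$.
\item For each rule $A\to X[C]$, an edge from $[C]$ to $[A]$ labeled $w(X)$.
\end{itemize}

\paragraph{Algorithm \textsc{Close}.}
\begin{enumerate}
\item Let $\sim$ be the least equivalence relation that contains $E$ and relates any two names whose right-hand sides are the same constant.
\item Apply Theorem~\ref{thm:fold} to $\Gamma(\sim)$, and call the result $\Delta$.
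\item If some distinct classes have the same image in $\Delta$, unite them and return to step 2.
\item Report that $A\equiv B$ exactly when $A\sim B$.
\end{enumerate}
Every repetition lowers the number of classes, so the running time is polynomial.

\subsection{Analysis}

\begin{lemma}\label{lem:sound}
At all times, $A\sim B$ implies $A\equiv B$.
\end{lemma}

\begin{proof}
This holds after step 1. Suppose that it holds before step 2. Each letter $a$ then acts on the congruence classes of terms, by filling its hole. Give each point $x$ of $\Gamma(\sim)$ a congruence class $\tau(x)$. A vertex $[A]$ gets the class of $A$, and an inner point gets the result of applying the preceding letters of its edge to the class of the tail. By the rules of the grammar,
\begin{equation}\label{eq:tau}
\tau(y)=a(\tau(x))\quad\text{for every arc from $x$ to $y$ with letter $a$.}
\end{equation}
By \eqref{eq:tau} the two heads identified by a fold have the same class. So $\tau$ and \eqref{eq:tau} carry over to $\Delta$, and step 3 unites only congruent names.
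\end{proof}

For the converse we turn the final graph $\Delta$ into a model of $E$. Distinct classes are now distinct vertices of $\Delta$, and we identify each class with its vertex. The elements of the model are the points of $\Delta$ and one extra element $\bot$. The symbols are interpreted as follows.
\begin{itemize}
\item A constant $c$ has value $[A]$ if there is a rule $A\to c$. By step 1 this does not depend on $A$.
\item An arc from $x_i$ to $y$ with letter $f(x_1,\ldots,x_{i-1},\circ,x_{i+1},\ldots,x_r)$ \emph{defines} $f(x_1,\ldots,x_r)=y$.
\item All remaining values are $\bot$.
\end{itemize}

\begin{lemma}\label{lem:welldef}
Two arcs that define $f$ on the same tuple $(x_1,\ldots,x_r)$ have the same head.
\end{lemma}

\begin{proof}
Let their holes be in positions $i$ and $i'$. If $i=i'$, the arcs have the same tail and letter, and they coincide because $\Delta$ is deterministic.

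Let $i\ne i'$. Then $x_i$ is a side argument of the second arc, so $x_i=[C]$ for an original name $C$. We claim that some flat rule $A\to f(A_1,\ldots,A_r)$ has $[A_j]=x_j$ for all $j$. The first arc is the image of an arc of $\Gamma(\sim)$. If that arc comes from a flat rule, take this rule. Otherwise its letter comes from a basic context, and we take the added rule that has $C$ in the hole of that context.

The arcs of this flat rule for positions $i$ and $i'$ have the same tails and letters as the two given arcs. By determinism both given arcs end in $[A]$.
\end{proof}

Every term thus has a well-defined \emph{value}.

\begin{lemma}\label{lem:model}
Each name $A$ has value $[A]$. For each point $x$ of $\Delta$, the terms with value $x$ form exactly one congruence class.
\end{lemma}

\begin{proof}
The first claim follows by induction over the grammar. For a flat rule it is immediate from the definitions. For $A\to X[C]$, the graph $\Delta$ contains a walk from $[C]$ to $[A]$ labeled $w(X)$. By induction, $C$ and all names used in $X$ have the claimed values. So the arcs of the walk evaluate the basic contexts of $X$ one after another.

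The two sides of every equation in $E$ therefore have the same value, and hence so do any two congruent terms. Every point is reachable from a vertex $[A]$, so it is the value of some term. Finally, induction on terms using \eqref{eq:tau} shows that every term with value $x$ lies in $\tau(x)$.
\end{proof}

In particular, $A\equiv B$ implies $[A]=[B]$. Together with Lemma~\ref{lem:sound} this proves Theorem~\ref{thm:main}.

\section{Completion and Normal Forms}\label{sec:rewrite}

For both parts of Theorem~\ref{thm:rewrite} we first run \textsc{Close}. In part (ii), $E$ consists of the rules read as equations, and the given term is one of the names. We then choose for each vertex $v$ of $\Delta$ a \emph{representative} $\rep(v)$, which is a term with value $v$.

An edge is \emph{ready} once its tail and all side arguments in its label have representatives. A ready edge gives a \emph{candidate} for its head: start from the representative of the tail and apply the letters of the label, with every side argument replaced by its representative. A constant with value $v$ is also a candidate for $v$. Every candidate for $v$ has value $v$.

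\paragraph{Procedure \textsc{Choose}.}
While some vertex without a representative has an admissible candidate, make that candidate its representative. In part (i) all candidates are admissible. In part (ii) only the irreducible ones are.

\subsection{Analysis}

\paragraph{Cost of choosing.}
The label of an edge is a fragment. Its candidate is therefore described by polynomially many new rules on top of the names of earlier representatives, and the whole output grammar has polynomial size.

A term $s$ is a subterm of $s'$ exactly when the preorder string of $s$ occurs in that of $s'$. These strings have SLPs of polynomial size, obtained by splitting each context into the parts before and after its hole~\cite{BLM08}. So Lemma~\ref{lem:ops} tests equality and irreducibility in polynomial time.

\paragraph{Every vertex gets a representative.}
Let $s$ be a nonconstant term whose value is a vertex $v$. Some arc into $v$ defines this value, and its tail is the value of an argument of $s$. If the tail is an inner point, that argument is not a constant, and its value is defined by the only arc into this point. Continuing backwards, we traverse a whole edge $e$ with head $v$. Thus $s$ arises from a proper subterm whose value is the tail of $e$ by applying the letters of $e$, with each side argument replaced by a proper subterm having that value.

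In part (i), induction on the size of $s$ shows that $e$ becomes ready, and so $v$ gets a representative. The base case is that $s$ is a constant, and then $s$ is itself a candidate.

In part (ii), Lemma~\ref{lem:model} and convergence show that exactly one irreducible term $s$ has value $v$. This is the only term that can be chosen for $v$. If it is a constant, it is a candidate. Otherwise the subterms above are irreducible, so by induction on the size of $s$ they become the representatives of their values. Then $s$ is the candidate given by $e$, and it is chosen. The normal form of a name $A$ is therefore $\rep([A])$, which proves part (ii).

\paragraph{The rewrite system.}
In part (i) all edges are eventually ready. Let $R$ contain the rule $s\to\rep(v)$ for every vertex $v$ and every candidate $s\ne\rep(v)$ for $v$, with duplicates removed. For the analysis, define $\rep(x)$ also for an inner point $x$, by stopping the construction of the candidate of its edge at $x$. This term has value $x$.

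By construction, every proper subterm of a representative or of a candidate is a representative. No left-hand side is a representative, because it has some value $v$ and differs from $\rep(v)$. Equal left-hand sides have equal values and hence equal right-hand sides. So $R$ is reduced, and it is therefore convergent~\cite{Sny93}.

The two sides of a rule have the same vertex as their value, so they are congruent by Lemma~\ref{lem:model}. Conversely, we show by induction that every term with value $x\ne\bot$ rewrites to $\rep(x)$. A constant is a candidate for $x$. For any other term, some arc into $x$ defines its value, and we first rewrite its arguments to their representatives. If $x$ is an inner point, the result is $\rep(x)$. If $x$ is a vertex, the result is the candidate given by the edge that contains this arc. A candidate for $x$ either equals $\rep(x)$ or rewrites to it in one step.

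The two sides of each equation in $E$ thus rewrite to the same term. Hence $R$ generates $\equiv$, and the proof of Theorem~\ref{thm:rewrite} is complete.

\end{document}
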